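\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\RH}{R\mathcal Hom}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DR}{\mathrm{DR}^t}
\newcommand{\Sol}{\mathcal Sol}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\MS}{\mathrm{SS}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter\@addtoreset{thm}{section}\makeatother
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\textbf{Growth constructibility of tempered solutions of holonomic $\D$-modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

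\begin{document}
\maketitle

\begin{abstract}
We prove that the tempered solutions and the Whitney solutions of a holonomic $\D$-module are constant along a stratification of the subanalytic spectrum, defined by comparing orders of growth. The complexes with this property are stable under the six operations (direct images being proper) and are $\R$-constructible in the sense of Kashiwara and Schapira. Locally, no smaller stable class contains the tempered solutions and the $\R$-constructible sheaves. In particular, Morando's constructibility theorem remains true when the test sheaf is itself a complex of tempered solutions.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a theorem of M.~Kashiwara \cite{K75}, the holomorphic solutions of a holonomic $\D$-module form a constructible complex. Two features of constructible sheaves make this theorem useful. They are described by finite data of linear algebra on a triangulation, and they are preserved by the six operations (\cite{K84,KS90}).

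Irregular singularities require a finer object, the complex $\Sol^t(\M)$ of tempered solutions, which lives on the subanalytic site (\cite{KS01}). Kashiwara and P.~Schapira \cite{KS03} proposed to call a complex $F$ on this site $\R$-constructible when its micro-support lies in a subanalytic isotropic set and the sheaf of derived morphisms from $G$ to $F$ is $\R$-constructible for every ordinary $\R$-constructible $G$. For $F=\Sol^t(\M)$ they proved the first condition and conjectured the second. G.~Morando proved the conjecture on curves in \cite{Mo07} and in general in \cite{Mo13}. The constructibility theorem of A.~D'Agnolo and Kashiwara for enhanced solutions \cite{DK} gives more: locally, $\Sol^t(\M)$ is the inductive limit of a subanalytic one-parameter family of constructible complexes. Whitney solutions and duality were then treated in \cite{KS16}. Recently Y.~Ito and R.~Sakamoto \cite{IS} proved the regularity conjecture of \cite{KS03}.

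In the statement of \cite{Mo13} the test object $G$ is an ordinary sheaf. Thus it does not cover $\RH(\Sol^t(\mathcal N),\Sol^t(\M))$, which involves a projective limit of inductive limits. Nor does it describe $\Sol^t(\M)$ by a stratification, and \cite[Remark 1.1.5]{Mo13} asks for a geometric form of constructibility on the topological space attached to the subanalytic site.

In this article we give such a form. Given subanalytic functions $f,g\ge2$, we allow the condition ``$f$ is bounded by some power of $g$'' in the definition of a stratum. We call the resulting complexes \emph{growth constructible}. We prove that tempered and Whitney solutions are growth constructible, that the six operations preserve this property, and that it implies both conditions of \cite{KS03}. Hence \emph{every complex obtained from tempered solutions by the six operations, with proper direct images, is $\R$-constructible in the sense of Kashiwara and Schapira}. Moreover, any finite family of such complexes comes from a locally finite poset, compatibly with all morphisms and extensions. The precise statement is Theorem \ref{main}.

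The class is forced by the problem. Tempered solutions themselves suggest using only the conditions ``$f$ is bounded''. However, already on a curve, these do not suffice to describe the inner Hom of two complexes of tempered solutions. In fact the function $e^{1/z}$ and the ordinary constructible sheaves generate all growth constructible complexes with compact support. In dimension at least two our property is strictly stronger than the one proved in \cite{Mo13}, and we assert nothing about operations on complexes which have only the weaker one.

The analysis we use is known. It consists of the results of \cite{KS96,KS01} and of the reduction to exponentials in \cite{DK}, which rests on the work of C.~Sabbah, T.~Mochizuki and K.~Kedlaya. The comparison of growths is the one used for Hardy fields (\cite{Ro}), and our decomposition into cells follows G.~Valette's method for Lipschitz triangulations (\cite{V05}). The main new step is Lemma \ref{key}, which controls the projective limits.

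The first section recalls the results we need and defines growth constructibility. The second proves the theorem. We treat a simplex first, then general subanalytic sets, and finally $\D$-modules.

\section{Notation and background}

\subsection{Subanalytic geometry}

We refer to \cite{BM,vdD}. \emph{Definable} means globally subanalytic. We write $f\sim g$ if $C^{-1}f\le g\le Cf$ for a constant $C>0$. The pieces of a cylindrical decomposition of a definable set $A\subset\R^n\times\R$ are graphs and bands over the pieces of a decomposition of the base. They are locally closed, and they can be numbered so that the union of the first $k$ is closed in $A$ for every $k$.

\begin{thm}\label{geom}
\begin{enumerate}
\item \emph{(\L ojasiewicz, see \cite{BM})} If $f,g\ge0$ are continuous definable functions with the same zeros on a compact definable set, then $f^N\le Cg$ for some $N$ and $C$.
\item \emph{(\cite{Paw})} A compact definable set $A$ has a definable triangulation $|K|\to A$ compatible with any finite family of definable subsets. It can be chosen to extend to a definable $C^1$ map on a neighborhood of $|K|$.
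\item \emph{(\cite{Par,LR}, see \cite[\S2]{CM})} Let $f_1,\dots,f_m$ be positive definable functions on $A\subset\R^n\times\R$. There is a cylindrical decomposition of $A$, compatible with any finite family of definable sets, such that on each band
$$f_k(x,y)\sim a_k(x)\,|y-\theta(x)|^{r_k}.$$
Here $r_k\in\mathbb Q$, the functions $a_k>0$ and $\theta$ are continuous and definable, and the graph of $\theta$ does not meet the band.
\item \emph{(\cite{V05}, see \cite[\S2.2]{V12})} Let $\eta\ge0$ be definable on $\R^n$. There is a finite definable partition of $\R^n$ such that, on each piece, $\eta$ is either zero or $\sim$ to a product of rational powers of distances to closed definable sets disjoint from the piece.
\item \emph{(\cite{V05}, see \cite[Chapter 3]{V25})} After a definable bi-Lipschitz homeomorphism of $\R^n$, a definable set with empty interior is contained in finitely many graphs of definable Lipschitz functions $\R^{n-1}\to\R$.
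\end{enumerate}
\end{thm}

\subsection{Subanalytic sites and their spectra}

We refer to \cite{KS01,Pr,EP}. For a bounded definable set $A$, let $\wt A$ be the set of ultrafilters of definable subsets of $A$. It is a spectral space, and the sets $\wt U$, for $U$ open and definable in $A$, form a basis of its topology. The principal ultrafilters give a continuous map $\rho:A\to\wt A$. A continuous definable map $f$ induces a continuous map of spectra, still denoted by $f$. We shall use two facts.

\begin{enumerate}
\item[(S1)] If $B\subset A$ are locally closed, then $R\rho_*\C_B\simeq\C_{\wt B}$. Hence $H^k(\wt A;\C)\simeq H^k(A;\C)$ and $Rf_*\C_{\wt B}\simeq R\rho_*Rf_*\C_B$.
\item[(S2)] On $\wt A$, the functors $H^k(\wt A;\cdot)$ and $R^kf_*$ commute with filtered inductive limits.
\end{enumerate}

Let $M$ be a real analytic manifold, countable at infinity. We embed it as a closed submanifold of some $\R^n$. Its relatively compact subanalytic subsets $A$ are then its bounded definable subsets. Sheaves on the site $M_{sa}$ are the same as sheaves on $\wt M:=\bigcup_A\wt A$, and $\RH$ denotes the inner Hom of this category. We identify $\R$-constructible complexes with their images by $\rho_*$. If $c:\wt M\to M$ sends an ultrafilter to its limit, then $\rho_!=c^{-1}$. The support of $F$ is the closure of $c(\{\xi;\,F_\xi\ne0\})$.

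Following \cite{Mo13}, $F\in D^b(\C_{M_{sa}})$ is \emph{$\R$-sa-constructible} if $\rho^{-1}\RH(G,F)$ is $\R$-constructible for every $G\in D^b_{\R-c}(\C_M)$.

The micro-support $\MS(F)$ is that of the associated ind-sheaf (\cite[\S4]{KS03}). It is local on $M$. In a distinguished triangle, the micro-support of each term lies in the union of the other two. If $F$ is the inductive limit of a sequence of complexes $F_N$ in the sense of \cite[\S3]{KS03}, then by \cite[(4.1)]{KS03}
\begin{equation}\label{sslim}
\MS(F)\subset\bigcap_{N_0}\ol{\bigcup_{N\ge N_0}\MS(F_N)}.
\end{equation}

\subsection{Tempered De Rham complexes}

Let $X$ be a complex manifold of dimension $d_X$. Let $\mathcal O^t_X$ and $\mathcal O^w_X$ be the complexes of tempered and of Whitney holomorphic functions (\cite[Chapter 7]{KS01}). For $\M\in D^b_h(\D_X)$ we set
$$\DR_X(\M):=\Omega^t_X\overset L\otimes_{\rho_!\D_X}\rho_!\M[-d_X],\qquad
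\Sol^t(\M):=\RH_{\rho_!\D_X}(\rho_!\M,\mathcal O^t_X),$$
and we define $\Sol^w(\M)$ likewise with $\mathcal O^w_X$. One has $\Sol^t(\M)\simeq\DR_X(\mathbb D\M)$, where $\mathbb D\M$ is the dual holonomic complex.

For $\psi$ meromorphic with poles on a hypersurface $D$, put $\mathcal E^\psi:=\mathcal O_X(*D)e^\psi$. Suppose that $D$ has normal crossings. A meromorphic connection $\M\simeq\M(*D)$ has a \emph{normal form} if, locally on the real blow-up along $D$, it becomes a finite direct sum of modules $\mathcal E^\psi$ after extension of scalars to the holomorphic functions of polynomial growth along $D$ (\cite[\S7.3]{DK}).

\begin{thm}\label{dmod}
\begin{enumerate}
\item \emph{(\cite[\S7.4]{KS01})} One has $\DR_X(\M(*D))\simeq\RH(\C_{X\setminus D},\DR_X(\M))$. If $f:X\to Y$ is projective and $\M$ is good, then $\DR_Y(\mathrm Df_*\M)[d_Y]\simeq Rf_*\DR_X(\M)[d_X]$.
\item \emph{(\cite[Proposition 6.2.2]{DK})} One has
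$$\DR_X(\mathcal E^{-\psi})\simeq\RH\big(\C_{X\setminus D},\varinjlim_{a\to+\infty}\rho_*\C_{\{x\notin D;\ \mathrm{Re}\,\psi(x)<a\}}\big).$$
\item \emph{(\cite[Lemma 7.3.7]{DK})} Consider a property of holonomic complexes which is local and is stable by shifts, cones, direct summands and projective direct images of good modules. If it holds for the modules with a normal form, it holds for all holonomic complexes.
\item \emph{(\cite[Theorem 6.1]{KS96}, \cite[\S7.3]{KS01})} Let $G$ be $\R$-constructible with compact support, and $D'G:=\RH(G,\C_X)$. Then $R\Hom(G,\Sol^w(\M))$ and $R\Hom(D'G,\DR_X(\M)[2d_X])$ are represented by mutually dual complexes of FN and DFN spaces, functorially in $G$.
\end{enumerate}
\end{thm}

\subsection{Growth conditions}

A \emph{gauge} on a bounded definable set $A$ is a definable function $A\to[2,+\infty[$. For two gauges $f,g$ we set
$$\{f\preceq g\}:=\bigcup_{N\ge1}\wt{\{f<g^N\}}\subset\wt A.$$
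This set is open if $f$ and $g$ are continuous. At each point of $\wt A$ the relation $\preceq$ is a total preorder on gauges, and $f\preceq2$ means that $f$ is bounded. We write $f\approx g$ if $\log f\sim\log g$ on $A$. The set $\{f\preceq g\}$ depends only on the classes of $f$ and $g$ for $\approx$.

\begin{df}
\begin{enumerate}
\item A \emph{growth set} in $\wt A$ is a finite Boolean combination of sets $\{f\preceq g\}$ and of sets $\wt B$, with $B\subset A$ definable.
\item A bounded complex on $\wt A$ is \emph{growth constructible} if $\wt A$ has a finite partition into growth sets on which its cohomology sheaves are constant of finite rank.
\item An object of $D^b(\C_{M_{sa}})$ is \emph{growth constructible} if its restriction to $\wt A$ is so for every relatively compact subanalytic $A\subset M$.
\end{enumerate}
\end{df}

The last property is local on $M$. It is clearly preserved by tensor products and inverse images.

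\begin{rem}\label{devissage}
Consider finitely many open subsets of a topological space. Suppose that the cohomology sheaves of a bounded complex $F$ are constant of finite rank on the atoms of the Boolean algebra they generate. Then $F$ lies in the triangulated category generated by the sheaves $\C_O$, where $O$ is the whole space or an intersection of some of these open sets. Indeed, the triangles $F_U\to F\to F_{U^c}\to$ and truncations reduce us to the constant sheaf on an atom $O\setminus(O_1\cup\dots\cup O_r)$. The same triangles then allow an induction on $r$.
\end{rem}

\section{Growth constructibility of tempered solutions}

This section is devoted to the following result.

\begin{thm}\label{main}
Let $X$ be a complex manifold and $M$ a real analytic manifold.
\begin{enumerate}
\item For $\M\in D^b_h(\D_X)$, the complexes $\DR_X(\M)$, $\Sol^t(\M)$ and $\Sol^w(\M)$ are growth constructible.
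\item The growth constructible complexes form a triangulated subcategory of $D^b(\C_{M_{sa}})$. It contains $\rho_*G$ and $\rho_!G$ for $G\in D^b_{\R-c}(\C_M)$. These categories are stable by $\otimes$ and $\RH$, by $f^{-1}$ and $f^!$ for any real analytic map $f$, and by $Rf_*$ when $f$ is proper on the support.
\item If $F$ and $G$ are growth constructible, then $\rho^{-1}\RH(G,F)$ is $\R$-constructible. Moreover $\MS(F)$ is contained in a closed conic subanalytic isotropic subset of $T^*M$.
\item Let $F_1,\dots,F_m$ be growth constructible. There are a poset $P$, in which each element is comparable to finitely many others, and a continuous surjection $q:\wt M\to P$ with the following properties. On the category $D^b_f(P)$ of bounded complexes with finite dimensional cohomology stalks, $q^{-1}$ is fully faithful and commutes with $\otimes$ and $\RH$. Its essential image consists of growth constructible complexes and contains $F_1,\dots,F_m$.
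\end{enumerate}
\end{thm}

\begin{proof}
Statements (ii) and (iv) and the first half of (iii) are proved in Subsection \ref{s:strat}. The second half of (iii) is Proposition \ref{ss}. Statement (i) follows from Propositions \ref{tempered} and \ref{whitney}.
\end{proof}

The main theorem of \cite{Mo13} is the first half of (iii) for $F=\DR_X(\M)$ and $G\in D^b_{\R-c}(\C_X)$. Here are two cases which it does not cover.

\begin{cor}
Let $\M,\mathcal N\in D^b_h(\D_X)$.
\begin{enumerate}
\item The complex $\RH(\Sol^t(\mathcal N),\Sol^t(\M))$ is $\R$-sa-constructible. If $X$ is compact, the spaces $\Hom(\Sol^t(\mathcal N),\Sol^t(\M)[k])$ are finite dimensional.
\item Let $A\subset X$ be relatively compact and subanalytic, and let $E\subset\wt A$ be a growth set, locally closed in $\wt X$. Then the spaces $H^k(E;\Sol^t(\M))$ are finite dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
Use the theorem and take direct images to a point. For (ii), note that $R\Gamma(E;F)\simeq R\Hom(\C_E,F_E)$.
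\end{proof}

\subsection{The case of a simplex}

Consider the open simplex
$$\Delta=\Delta^d:=\{s\in\R^d;\ 1>s_1>\dots>s_d>0\}.$$
Put $s_0:=1$ and $x_i:=2/s_i$, so that $2=x_0<x_1<\dots<x_d$ are gauges. Let $O_i:=\{x_i\preceq x_{i-1}\}\subset\wt\Delta$. For $I\subset\{1,\dots,d\}$ set
$$Z_I:=\wt\Delta\setminus\bigcup_{i\in I}O_i,\qquad S_I:=Z_I\cap\bigcap_{j\notin I}O_j.$$
The sets $S_I$ are locally closed and form a partition of $\wt\Delta$. Each condition $x_a\preceq x_b$ holds everywhere or nowhere on $S_I$.

We call a subset of $\Delta$ \emph{log-convex} if it is convex in the coordinates $\log s_i$. For fixed $I$ we have $Z_I=\bigcap_{N\ge2}\wt{B_N}$, where
$$B_N:=\{s\in\Delta;\ x_i\ge x_{i-1}^N\text{ for }i\in I\}$$
is nonempty and log-convex.

\begin{lem}\label{key}
Let $k:S_I\to\wt\Delta$ be the inclusion. Then $\C_{Z_I}\to Rk_*\C_{S_I}$ is an isomorphism, and $R\Gamma(S_I;\C)\simeq\C$.
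\end{lem}

\begin{proof}
We prove that, for every open definable $W\subset\Delta$, the restriction
\begin{equation}\label{res}
H^\bullet(\wt W\cap Z_I;\C)\longrightarrow H^\bullet(\wt W\cap S_I;\C)
\end{equation}
is bijective. This gives the first claim. For $W=\Delta$ the left side is $\varinjlim_NH^\bullet(B_N;\C)=\C$, which gives the second.

First we replace the gauges by equivalent ones adapted to $W$. The faces $Y_i:=\{s_i=0\}$ of $\ol\Delta$ satisfy $Y_1\subset\dots\subset Y_d$. Triangulate $\ol\Delta$ compatibly with $W$ and the $Y_i$. After a barycentric subdivision, a simplex with all its vertices in $Y_i$ is contained in $Y_i$. Call \emph{level} of a vertex $v$ the number of indices $i$ with $v\notin Y_i$. Let $b_v$ be the barycentric coordinates, let $\lambda_l$ be the sum of the $b_v$ over the vertices of level $l$, and set
$$s'_i:=\lambda_i+\dots+\lambda_d,\qquad x'_i:=2/s'_i.$$
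Then $s'_0=1$, and the zero set of $s'_i$ is $Y_i$. By Theorem \ref{geom}(i), $x'_i\approx x_i$ on $\Delta$. So we may define $Z_I$ and $S_I$ using the $x'_i$.

On $\ol\Delta\setminus Y_d$ put $\ell_i:=\log x'_i/\log x'_{i-1}$. The correspondence $\lambda\mapsto\ell$ is a homeomorphism
$$\Big\{\lambda\in\R^{d+1}_{\ge0};\ \sum\lambda_l=1,\ \lambda_d>0\Big\}\longrightarrow[1,+\infty[^d,$$
and $\lambda_{i-1}=0$ if and only if $\ell_i=1$. For $t\in[0,1]$ define
$$\ell_i^t:=\ell_i\quad(i\in I),\qquad \ell_j^t:=(1-t)\ell_j+t\min(\ell_j,3/2)\quad(j\notin I).$$
Let $\lambda^t$ correspond to $\ell^t$. Then $\lambda^t_l=0$ if and only if $\lambda_l=0$. For $v$ of level $l$, put $b_v^t:=b_v\lambda^t_l/\lambda_l$ if $\lambda_l>0$, and $b_v^t:=0$ otherwise. This function is continuous, because $0\le b^t_v\le\lambda^t_l$. We obtain a homotopy $h_t$ of $\ol\Delta\setminus Y_d$ which starts at the identity and changes $\ell$ into $\ell^t$. It preserves each open simplex, hence also $W$.

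For integers $N,L\ge2$, consider the locally closed definable sets
$$W_N:=W\cap\{\ell_i\ge N\text{ for }i\in I\},\qquad A_L:=\Delta\cap\{\ell_j<L\text{ for }j\notin I\}.$$
The homotopy preserves $W_N$ and $W_N\cap A_L$, and $h_1(W_N)\subset W_N\cap A_L$. Thus the inclusion $W_N\cap A_L\subset W_N$ is a homotopy equivalence. Taking the inductive limit over $N$ and using (S1) and (S2), we get
$$H^\bullet(\wt W\cap Z_I;\C)\overset\sim\longrightarrow H^\bullet(\wt W\cap Z_I\cap\wt{A_L};\C)\qquad\text{for every }L\ge2.$$
Now $\wt W\cap S_I$ is the increasing union of its open subsets $\wt W\cap Z_I\cap\wt{A_L}$. We have just seen that their cohomology groups form a constant projective system. The Milnor exact sequence shows that \eqref{res} is bijective.
\end{proof}

\begin{df}
A \emph{cell} of dimension $d$ is a continuous definable map $\varphi:\ol{\Delta^d}\to\R^n$ which induces a homeomorphism from $\Delta^d$ onto a set $\sigma$. We often denote the cell by $\sigma$. Its \emph{strata} are the sets $\varphi(S_I)\subset\wt\sigma$.

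The cell is \emph{adapted} to a growth set $E$ if each stratum is contained in $E$ or disjoint from it. It is adapted to a complex if the cohomology sheaves are constant of finite rank on each stratum. It is \emph{convex} if each point of $\ol\sigma$ has a basis of neighborhoods $V$ in $\ol\sigma$ such that $\varphi^{-1}(V)\cap\Delta^d$ is log-convex.
\end{df}

Put $N_i:=N$ for $i\in I$ and $N_i:=1$ otherwise. The closure of $B_N$ in $\R^d$ is
\begin{equation}\label{closure}
\ol{B_N}=\{s;\ 0\le s_i/2\le(s_{i-1}/2)^{N_i}\text{ for }i=1,\dots,d\}.
\end{equation}
Indeed, the right side is closed and contains $B_N$. It is the image of $[0,1]^d$ by the continuous map defined recursively by $s_i/2=t_i(s_{i-1}/2)^{N_i}$, and this map sends $]0,1[^d$ into $B_N$.

Let $T_I$ be the intersection of the spectra of the $\ol{B_N}$. It is a growth set. Its complement is the union over $i\in I$ of the sets $\{x_i\preceq x_{i-1}\}$, each taken in the spectrum of $\ol\Delta\cap\{s_i>0\}$.

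\begin{lem}\label{star}
Let $\varphi$ be a cell, let $S=\varphi(S_I)$, and let $i_S$ be the inclusion of $S$ in the spectrum of $\ol\sigma$. Then $Ri_{S*}\C_S\simeq R\varphi_*\C_{T_I}$. If the cell is convex, then $Ri_{S*}\C_S\simeq\C_{\ol S}$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ is convex. For $V$ as in the definition, $B_N\cap\varphi^{-1}(V)$ is log-convex, hence empty or contractible. Therefore, as ordinary sheaves, $R(\varphi|_{B_N})_*\C\simeq\C_{\ol{\varphi(B_N)}}$. By Lemma \ref{key}, $Ri_{S*}\C_S\simeq R(\varphi|_\Delta)_*\C_{Z_I}$. By (S1) and (S2), this is the constant sheaf on the intersection of the spectra of the sets $\ol{\varphi(B_N)}$. That intersection is closed and contains $S$. It equals $\ol S$, since $Ri_{S*}\C_S$ vanishes outside $\ol S$.

The identity of $\ol\Delta$ is a convex cell. For this cell we have just found the direct image $\C_{T_I}$. Applying $R\varphi_*$ gives the first claim for any cell.
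\end{proof}

\subsection{Decomposition into convex cells}

A \emph{box} is a continuous definable map $\psi:[0,1]^k\to\R^n$ with two properties. It induces a homeomorphism from $]0,1[^k$ onto a set $\tau$. Moreover, each point of $\ol\tau$ has a basis of neighborhoods in $\ol\tau$ whose preimages in $]0,1[^k$ are products of intervals.

A function on $\tau$ is \emph{piecewise monomial} if it is obtained from $1$ and the coordinates of $]0,1[^k$ by products, rational powers, $\max$ and $\min$.

\begin{lem}\label{box}
Let $A\subset\R^n$ be bounded and definable, and let finitely many definable functions $\eta\ge0$ be given on $\R^n$. Then $A$ is a finite disjoint union of boxes on each of which every $\eta$ is zero or $\sim$ to a piecewise monomial function.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Apply Theorem \ref{geom}(iv) to all the $\eta$, with one partition compatible with $A$. Let $W$ run over the closed sets which occur. Since $\dist(\cdot,W)=\dist(\cdot,\partial W)$ outside $W$, we may suppose that they have empty interior.

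The statement is invariant under definable bi-Lipschitz homeomorphisms. By Theorem \ref{geom}(v), we may suppose that the sets $W$ and the boundaries of the pieces lie in the graphs $\Gamma_i$ of finitely many Lipschitz functions $\zeta_i$. After adding two constant functions and reordering pointwise, we have $\zeta_1\le\dots\le\zeta_p$, and $A$ lies between $\Gamma_1$ and $\Gamma_p$. Let $\pi(x,y)=x$. The map $(x,y)\mapsto(x,y-\zeta_j(x))$ is bi-Lipschitz, so
\begin{equation}\label{dist}
\dist((x,y),W)\sim\min_{j;\ W\cap\Gamma_j\ne\emptyset}\ \max\big(|y-\zeta_j(x)|,\ \dist(x,\pi(W\cap\Gamma_j))\big).
\end{equation}

Apply the inductive hypothesis to $\pi(A)$ and to the following functions: the differences $\zeta_j-\zeta_i$ for $j>i$, the distances to the sets $\pi(W\cap\Gamma_j)$, and the characteristic functions of the sets $\pi(Q\cap\Gamma_j)$, where $Q$ is a piece. Let $\tau$ be one of the resulting boxes. Over $\tau$ we take the distinct graphs $\Gamma_i$. Whenever $\delta:=(\zeta_{i+1}-\zeta_i)/2$ is positive on $\tau$, we also take the graph of $\zeta_i+\delta$ and the two half bands
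$$y=\zeta_i(x)+t\delta(x),\qquad y=\zeta_{i+1}(x)-t\delta(x)\qquad(0<t<1),$$
with $t$ as last coordinate.

These sets are boxes. This is clear for graphs. Let $(x_0,y_0)$ be in the closure $\ol H$ of a half band. If $\delta(x_0)>0$, then $(x,t)$ identifies $\ol H$ with $\ol\tau\times[0,1]$ over a neighborhood of $x_0$. If $\delta(x_0)=0$, the fiber of the compact set $\ol H$ over $x_0$ is one point. The preimages of the neighborhoods of $x_0$ then form a basis of neighborhoods of $(x_0,y_0)$. In both cases the required basis exists.

Each box lies in a single piece. For $\Gamma_i$ this follows from the choice of the characteristic functions. The other boxes are connected and meet the boundary of no piece. We keep the boxes contained in $A$.

Finally, on the lower half band we have
$$|y-\zeta_j|\sim\max(t\delta,\zeta_i-\zeta_j)\quad(j\le i),\qquad |y-\zeta_j|\sim\zeta_j-\zeta_i\quad(j>i).$$
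The upper half band is symmetric, and the graphs correspond to $t=0$ and $t=1$. We conclude by \eqref{dist}.
\end{proof}

\begin{prop}\label{cells}
Let $A$ be bounded and definable. Given finitely many growth sets in $\wt A$, the set $A$ is a finite disjoint union of convex cells adapted to all of them.
\end{prop}

\begin{proof}
Apply Lemma \ref{box} to the gauges and to the characteristic functions of the definable sets which occur in the given growth sets. On a box $\psi$ with coordinates $t_1,\dots,t_k$, put $u_j:=-\log t_j$. Each gauge satisfies $\log f=L_f(u)+O(1)$, where $L_f$ is continuous, positively homogeneous and piecewise linear with rational coefficients. Since $\log f>0$, we have $L_f\ge0$.

Choose a rational simplicial fan with support $\R_{\ge0}^k$ on whose cones all the $L_f$ are linear. Then $\R^k_{>0}$ is a disjoint union of relatively open cones of the fan. Cut each of them according to the ordering of the coefficients of its generators, ties included. The resulting parts have the form
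$$\{w_1e_1+\dots+w_de_d;\ 0<w_1<\dots<w_d\},$$
with linearly independent $e_i\in\mathbb N^k$. Put $s_i:=e^{-w_i}$. Then $t=\mu(s)$ for a monomial map $\mu:\ol{\Delta^d}\to[0,1]^k$, and $\psi\circ\mu$ is a cell. It is convex, since $\mu$ is linear in logarithmic coordinates.

On this cell $\log f=\sum_iL_f(e_i)w_i+O(1)$, with nonnegative coefficients. Hence $f\approx x_i$, where $i$ is the largest index with $L_f(e_i)>0$, or $i=0$ if there is none. So every comparison between the gauges holds everywhere or nowhere on each stratum.
\end{proof}

\begin{cor}\label{triang}
Growth constructibility is preserved by cones and direct summands.
\end{cor}

\begin{proof}
Let $S$ be a stratum of a cell. Since $R\Gamma(S;\C)\simeq\C$, the functor $V\mapsto V_S$ from bounded complexes of finite dimensional vector spaces to $D^b(\C_S)$ is fully faithful. Its essential image is therefore stable by cones and direct summands. By truncation, it consists of all bounded complexes with constant cohomology sheaves of finite rank. It remains to choose cells adapted to the given complexes.
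\end{proof}

\subsection{Direct images}

\begin{prop}\label{direct}
Let $f:A\to B$ be a continuous definable map of compact definable sets. Then $Rf_*$ preserves growth constructibility.
\end{prop}

\begin{proof}
The case of a closed embedding is clear. Factoring $f$ through its graph, we are reduced to a projection $p:B\times J\to B$, where $J$ is a compact interval. Let $F$ be growth constructible, and let $f_1,\dots,f_m$ be the gauges in a partition for $F$. Take a cylindrical decomposition compatible with the definable sets in this partition, on whose pieces the $f_k$ are continuous. We may refine it as we wish. By Corollary \ref{triang}, it suffices to treat $F_{\wt C}$ for each piece $C$. Put $T:=p(C)$.

\emph{The case of a graph.} By Remark \ref{devissage} we may replace $F_{\wt C}$ by $\C_O$, where $O\subset\wt C$ is a finite intersection of sets $\{f_k\preceq f_l\}$. Write $O=\bigcup\wt{U_N}$ for an increasing sequence of open definable subsets $U_N$ of $C$. Then $Rp_*\C_{U_N}\simeq\C_{p(U_N)}$. By (S1) and (S2), $Rp_*\C_O\simeq\C_{p(O)}$, and $p(O)$ is a growth set.

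\emph{The case of a band.} We first reduce to a single gauge depending on $y$. With the notation of Theorem \ref{geom}(iii), put $u:=\log|y-\theta(x)|$. If $r_k=0$, then $f_k\approx\max(a_k,2)$. Otherwise put $c_k:=-r_k^{-1}\log a_k$. Then $\log f_k=r_k(u-c_k)+O(1)$, and since $f_k\ge2$ we get $f_k\approx2e^{|u-c_k|}$.

Add the function $0$ to the family of the $c_k$, so that it is not empty. The functions $e^u$ and $e^{c_k}$ are definable. After a refinement, on each band some member $c$ of the family satisfies $|u-c|\le|u-c_k|$ for all $k$, and $u-c$ has constant sign. By the triangle inequality,
$$|u-c_k|\sim\max(|u-c|,|c-c_k|).$$
The gauge $h:=2e^{|u-c|}$ is continuous, and strictly monotone on each fiber. We have shown that every $f_k$ is $\approx a$ or $\approx\max(h,a)$ for a continuous gauge $a$ on $T$.

Thus the comparisons between the $f_k$ are Boolean combinations of conditions $a\preceq a'$, $a\preceq h$ and $h\preceq a$. Several lower bounds for $h$ can be replaced by their maximum, and several upper bounds by their minimum. By Remark \ref{devissage}, it suffices to treat $\C_O$ for
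$$O=\wt C\cap p^{-1}(O')\cap\{a\preceq h\}\cap\{h\preceq b\}.$$
Here $O'\subset\wt T$ is a finite intersection of sets $\{a'\preceq a''\}$. We allow $b=+\infty$, and an upper bound $+\infty$ imposes no condition.

Write $O'=\bigcup\wt{U'_N}$ as before. Then $O$ is the increasing union of the spectra of the sets
$$U_N:=C\cap p^{-1}(U'_N)\cap\{a^{1/N}<h<b^N\}.$$
Each $U_N$ is open in $C$, and its nonempty fibers are open intervals. Integration along the fibers gives isomorphisms $Rp_*\C_{U_N}\simeq\C_{p(U_N)}[-1]$ compatible with the inclusions. By (S1) and (S2), $Rp_*\C_O\simeq\C_{O''}[-1]$, where $O'':=\bigcup\wt{p(U_N)}$.

Let $]\alpha(x),\beta(x)[$ be the image by $h$ of the fiber of $C$ over $x$. The functions $2\le\alpha<\beta\le+\infty$ are definable, and
$$p(U_N)=U'_N\cap\{a^{1/N}<b^N,\ a^{1/N}<\beta,\ \alpha<b^N\}.$$
Hence $O''=O'\cap\{a\preceq b\}\cap\{a\preceq\beta\}\cap\{\alpha\preceq b\}$ is a growth set.
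\end{proof}

\begin{cor}\label{closures}
If $S$ is a stratum of a convex cell, then $\ol S$ is a growth set.
\end{cor}

\begin{proof}
By Lemma \ref{star}, $\C_{\ol S}\simeq R\varphi_*\C_{T_I}$. This sheaf is growth constructible, and $\ol S$ is the set where its stalk is not zero.
\end{proof}

\subsection{Stratifications and the inner Hom}\label{s:strat}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
We construct closed subanalytic sets $M_d\subset M$ of dimension at most $d$ by descending induction, starting from $M_{\dim M}=M$. Cut $M_d$ by the half open unit cubes of $\R^n$, and by the open subset where $M_d$ is a $C^1$ manifold of dimension $d$. The complement of this open subset has dimension less than $d$. Using Proposition \ref{cells} and Corollary \ref{closures}, decompose each part into convex cells adapted to $F_1,\dots,F_m$ and to the closures of the strata chosen at earlier steps. Only finitely many of these closures meet the spectrum of a given part. Keep the cells of dimension $d$. By invariance of domain they are open in $M_d$. Let $M_{d-1}$ be the complement of their union.

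We obtain a locally finite partition of $M$ into convex cells. Let $P$ be the set of all their strata, and let $q:\wt M\to P$ be the obvious map. Let $S=\varphi(S_I)$ be a stratum of a cell $\sigma$ of dimension $d$. By Lemma \ref{key}, $\ol S\cap\wt\sigma=\varphi(Z_I)$. The rest of $\ol S$ lies in the spectrum of $M_{d-1}$. By construction, $\ol S$ is therefore a finite union of strata.

Write $S'\le S$ if $S'\subset\ol S$. This is an order, since the strata are disjoint and locally closed. Each element is comparable to finitely many others. Chains have bounded length, because a chain meets at most one cell of each dimension. We give $P$ the topology whose closed sets are the lower sets. By local finiteness, $q$ is continuous.

For $S\in P$, let $J_S$ be the direct image of $\C$ from the point $S$ to $P$. It is the constant sheaf on $\{S';\,S'\le S\}$. By Lemma \ref{star},
\begin{equation}\label{inj}
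q^{-1}J_S\simeq\C_{\ol S}\simeq Ri_{S*}\C_S.
\end{equation}
We claim that for $K,L\in D^b_f(P)$ the natural morphisms
$$L\to Rq_*q^{-1}L,\qquad q^{-1}\RH(K,L)\to\RH(q^{-1}K,q^{-1}L)$$
are isomorphisms. The question is local on $P$. On a finite open subset $P'$, the restrictions of the $J_S$ generate $D^b_f(P')$. So we may take $L=J_S$. The first morphism is then an isomorphism by \eqref{inj} and $R\Gamma(S;\C)\simeq\C$. For the second, let $V$ be the stalk of $K$ at $S$. By adjunction, $\RH(K,J_S)\simeq V^*\otimes J_S$ and
$$\RH(q^{-1}K,Ri_{S*}\C_S)\simeq Ri_{S*}\RH(V_S,\C_S)\simeq V^*\otimes Ri_{S*}\C_S.$$
The second morphism becomes \eqref{inj} tensored by $V^*$. This proves the claim.

Hence $q^{-1}$ is fully faithful and commutes with $\RH$, as it obviously does with $\otimes$. Note that $\RH(K,L)$ belongs to $D^b_f(P)$, because $P$ is locally finite with chains of bounded length.

The essential image of $q^{-1}$ is triangulated and consists of growth constructible complexes. Conversely, let $F$ be a sheaf which is constant of finite rank on each stratum. Filter $\wt M$ by open unions of strata, by decreasing $d$ and then by increasing $|I|$. This gives a finite filtration of $F$. Its quotients are locally finite direct sums of sheaves $\C_S$, and these lie in the image. So $F$ lies in the image. By truncation, so do $F_1,\dots,F_m$.
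\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and of the first half of (iii)]
We have already treated cones, $\otimes$ and $f^{-1}$. Stability by $\RH$ follows from (iv).

Let $G$ be $\R$-constructible. Then $\rho_*G$ is growth constructible by triangulation and (S1). For $Z\subset M$ closed and subanalytic, $c^{-1}(Z)$ consists of the ultrafilters which lie on $Z$ or on which $2+1/\dist(\cdot,Z)$ is unbounded. This is locally a growth set. Hence $\rho_!G=c^{-1}G$ is growth constructible too.

Let $f:M\to M'$ be proper on the support of $F$, and let $V\subset M'$ be open, subanalytic and relatively compact. Choose a compact subanalytic neighborhood $A$ of $\mathrm{supp}\,F\cap f^{-1}(\ol V)$. Over $\wt V$, the complex $F$ vanishes outside $\wt A$. So Proposition \ref{direct}, applied to $f|_A$, shows that $Rf_*F$ is growth constructible on $\wt V$.

To treat $f^!$, factor $f$ into a closed embedding $i$ and a projection $p$. By \cite[\S2.4]{Pr}, one has $i^!\simeq i^{-1}\RH(\C_{i(M)},\cdot)$ and $p^!\simeq p^{-1}(\cdot)\otimes\omega_p$, where $\omega_p$ is the relative dualizing complex.

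Finally, all the real points of a cell lie in its stratum $\varphi(S_\emptyset)$. Thus $\rho^{-1}$ sends growth constructible complexes to $\R$-constructible ones. We apply this to $\RH(G,F)$.
\end{proof}

\subsection{Micro-supports}

Let $\Lambda_0\subset T^*\R^d$ be the union of the conormal bundles to the open faces of $\ol{\Delta^d}$. It is closed.

\begin{lem}\label{limit}
Let $(s;\xi)$ be a limit of points of $\MS(\C_{\ol{B_N}})$ with $N\to\infty$. Then $(s;\xi)\in\Lambda_0$.
\end{lem}

\begin{proof}
Let $m$ be the last index with $s_m>0$. For $i\in I$, the $i$-th coordinate is at most $2^{1-N}$ on $\ol{B_N}$. Hence all elements of $I$ are larger than $m$. The tangent space to the open face through $s$ is spanned by the vectors $\partial_a+\dots+\partial_b$, where $s_a=\dots=s_b\in\,]0,1[$ is a maximal block of equal coordinates. Fix such a block. Put $b':=b$ if $b<m$ and $b':=d$ if $b=m$, and consider the vector field
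$$v_N:=\sum_{i=a}^{b'}n_i\,s_i\partial_i,\qquad n_i:=N_1\cdots N_i.$$
Its flow preserves all the inequalities in \eqref{closure}, except the upper bounds of indices $a$ and $b'+1$. These two, when present, do not depend on $N$ and are strict at $s$. So, on a neighborhood of $s$ independent of $N$, the sheaf $\C_{\ol{B_N}}$ is constant along the flow. There its micro-support is orthogonal to $v_N$ (\cite[Proposition 5.4.5]{KS90}).

If $n_i>1$, the coefficient $n_is_i$ is at most $N^d2^{1-N}$ on $\ol{B_N}$. Therefore, along points of $\ol{B_N}$ tending to $s$, the vectors $v_N$ tend to $s_a(\partial_a+\dots+\partial_b)$. It follows that $\xi$ vanishes on this vector.
\end{proof}

\begin{prop}\label{ss}
The micro-support of a growth constructible complex $F$ is contained in a closed conic subanalytic isotropic set.
\end{prop}

\begin{proof}
Using a locally finite covering by charts, we may suppose that $M=\R^n$ and that $F$ vanishes outside $\wt A$, for a compact definable set $A$. We construct an isotropic set lying over $A$ by induction on $d:=\dim A$.

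First we find cells of class $C^1$. Let $f_k$ be the gauges in a partition for $F$. Choose an open definable subset $A^\circ\subset A$ which is a manifold of dimension $d$, on which the $f_k$ are continuous, and such that $\dim(A\setminus A^\circ)<d$. Apply Theorem \ref{geom}(ii) to the closure of the graph of $(1/f_k)_k$ over $A^\circ$. We ask for compatibility with the graph, with the definable sets in the partition, and with the zero sets of the added coordinates. Then take the barycentric subdivision.

Consider an open $d$-simplex contained in the graph. Order its vertices $v_0,\dots,v_d$ by the dimension of the simplices of which they are the barycenters. The functions $s_i:=b_{v_i}+\dots+b_{v_d}$ identify its closure with $\ol{\Delta^d}$. The zero set of each added coordinate meets this closure in a set $\{s_i=0\}$, with $0\le i\le d$. By Theorem \ref{geom}(i), each $f_k$ is then $\approx$ to some $x_i$. Projecting to $A$, we obtain finitely many disjoint cells $\varphi$ of class $C^1$, adapted to $F$ and open in $A$. The complement of their union has dimension less than $d$.

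The sheaves $\C_{Z_I}$ generate the same triangulated category as the $\C_{S_I}$. By induction it suffices to treat $\C_{\varphi(Z_I)}$. The complex $H:=R\varphi_*\C_{T_I}$ is growth constructible by Proposition \ref{direct}. By Lemmas \ref{key} and \ref{star}, $H_{\wt\sigma}\simeq\C_{\varphi(Z_I)}$. Since $\dim(\ol\sigma\setminus\sigma)<d$, by induction again it suffices to treat $H$.

Now $H$ is the inductive limit of the complexes $R\varphi_*\C_{\ol{B_N}}$. To each of them we apply the bound for proper direct images \cite[Proposition 5.4.4]{KS90}. It holds for $C^1$ maps, since micro-supports can be tested with $C^1$ functions. By \eqref{sslim}, the compactness of $\ol\Delta$ and Lemma \ref{limit},
$$\MS(H)\subset\Lambda:=\{(\varphi(s);\eta);\ s\in\ol\Delta,\ (s;{}^t\varphi'(s)\eta)\in\Lambda_0\}.$$
The set $\Lambda$ is closed, conic and definable. Partition the open faces of $\ol\Delta$ into finitely many definable analytic manifolds, each mapped submersively by $\varphi$ onto a definable analytic manifold. Then $\Lambda$ lies in the union of the conormal bundles to these images. So it is isotropic.
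\end{proof}

\subsection{The case of holonomic $\D$-modules}

\begin{prop}\label{tempered}
For $\M\in D^b_h(\D_X)$, the complexes $\DR_X(\M)$ and $\Sol^t(\M)$ are growth constructible.
\end{prop}

\begin{proof}
It is enough to treat $F:=\DR_X(\M)$. By Corollary \ref{triang}, Theorem \ref{main}(ii) and Theorem \ref{dmod}(i), we can apply Theorem \ref{dmod}(iii). So we may suppose that $\M$ has a normal form along $D$. Then
$$F\simeq\RH(\C_{X\setminus D},F)\simeq\RH(\C_{X\setminus D},F\otimes\C_{X\setminus D}),$$
and it suffices to treat $F\otimes\C_{X\setminus D}$.

Near a given point, cover $X\setminus D$ by finitely many open subanalytic multisectors $V$, such that the isomorphism of the normal form exists near the closure of each $V$ in the real blow-up. The coefficients of this isomorphism and of its inverse are holomorphic and tempered on $V$. They act on the tempered distributions on every open subanalytic subset of $V$, and they commute with $\ol\partial$. As in \cite[\S2.1]{Mo13} and \cite[\S7.2]{DK}, we get an isomorphism of De Rham--Dolbeault complexes
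$$F|_{\wt V}\simeq\bigoplus_j\DR_X(\mathcal E^{-\psi_j})|_{\wt V}.$$
By Theorem \ref{dmod}(ii), the $j$-th summand is the constant sheaf on the open set $\{\max(2,\mathrm{Re}\,\psi_j)\preceq2\}$.
\end{proof}

We now deduce the case of Whitney solutions. The unbounded derived category $D(\C_{M_{sa}})$ is compactly generated by the sheaves $\C_U$, with $U$ open, subanalytic and relatively compact. This follows from (S2) and the finiteness of the cohomological dimension. Its compact objects are the $\R$-constructible complexes with compact support.

\begin{lem}\label{brown}
Let $\lambda$ be a homological functor from $D(\C_{M_{sa}})$ to vector spaces which commutes with direct sums. If $\Hom(H,K)\simeq\lambda(H)^*$ functorially for compact $H$, then the same holds for all $H$.
\end{lem}

\begin{proof}
By \cite[\S2]{Kr}, $\lambda(K)$ is the inductive limit of the $\lambda(H)$ over the morphisms $H\to K$ with $H$ compact. The hypothesis thus gives a linear form $t$ on $\lambda(K)$. The natural transformation $u\mapsto t\circ\lambda(u)$ is bijective on compact objects. Both functors are cohomological and turn sums into products, so it is always bijective.
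\end{proof}

\begin{prop}\label{whitney}
Let $\delta:X\to X\times X$ be the diagonal embedding, $p_1,p_2$ the projections, and $K:=\rho_!\C_{\delta(X)}$. For $\M\in D^b_h(\D_X)$,
$$\Sol^w(\M)\simeq Rp_{1*}\RH\big(p_2^{-1}\DR_X(\M),K\big).$$
In particular $\Sol^w(\M)$ is growth constructible.
\end{prop}

\begin{proof}
Put $F:=\DR_X(\M)$ and $m:=2d_X$. For $H$ on $(X\times X)_{sa}$ set
$$\lambda(H):=\varinjlim_A\Hom(\C_{\delta(A)},H[2m]),$$
where $A$ runs over the compact subanalytic subsets of $X$. This functor is homological and commutes with sums. Let $H$ be compact. Since $K$ is the inductive limit of the constant sheaves on the closed subanalytic neighborhoods of the diagonal, $\Hom(H,K)\simeq H^0(X;\delta^{-1}D'H)$. By Verdier duality this is $\lambda(H)^*$. By Lemma \ref{brown}, $K$ represents $\lambda^*$. By adjunction, the right side of the stated formula represents $G\mapsto\lambda(G\boxtimes F)^*$.

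Let $G$ be compact. The natural morphism $G\boxtimes F'\to\RH(p_1^{-1}D'G,p_2^{-1}F')$ is an isomorphism for $F'$ compact, by \cite[Proposition 3.4.4]{KS90}. Both sides commute with sums, so it is an isomorphism for all $F'$. Since $p_2^!\simeq p_2^{-1}[m]$, adjunction gives
$$\lambda(G\boxtimes F)\simeq\varinjlim_A\Hom((D'G)_A,F[m])\simeq\Hom(D'G,F[m]).$$
This space is finite dimensional for all compact $G$, by Proposition \ref{tempered} and Theorem \ref{main}(ii). So the differentials in Theorem \ref{dmod}(iv) have closed range, and $\Hom(G,\Sol^w(\M))\simeq\lambda(G\boxtimes F)^*$. By Lemma \ref{brown}, both sides of the formula represent the same functor.

The last assertion follows from Theorem \ref{main}(ii), because $p_1$ is proper on the diagonal.
\end{proof}

\subsection{Optimality}

Let $z$ be the coordinate on $\C$ and write $1/z=x_1+ix_2$. Set $F_1:=\DR_\C(\mathcal E^{-1/z})$, and let $F_2$ be its inverse image by $z\mapsto iz$. Both are complexes of tempered solutions. The functions $s_j=2/x_j$ identify the bounded open set $V:=\{2<x_1<x_2\}$ with $\Delta^2$.

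\begin{lem}\label{example}
The restriction of $E:=\RH(F_1,F_2)$ to $\wt V$ is $\C_{\{x_2\preceq x_1\}}$.
\end{lem}

\begin{proof}
By Theorem \ref{dmod}(ii), $F_1$ and $F_2$ restrict to $\C_{O_1}$ and $\C_{O_1\cap O_2}$. So $E$ restricts to $Rj_*j^{-1}\C_{O_2}$, where $j$ is the inclusion of $O_1$. Consider the exact sequence
$$0\to\C_{O_2}\to\C_{Z_\emptyset}\to\C_{Z_{\{2\}}}\to0.$$
By Lemma \ref{key}, its last two terms are derived direct images from $S_\emptyset$ and $S_{\{2\}}$, which lie in $O_1$. Hence $H\to Rj_*j^{-1}H$ is an isomorphism for these two terms, and so also for $\C_{O_2}$.
\end{proof}

\begin{prop}
For each real analytic manifold $M$, let $\mathcal T(M)$ be a strictly full triangulated subcategory of $D^b(\C_{M_{sa}})$ containing the $\R$-constructible complexes. Suppose that these categories are stable by $\otimes$, $\RH$, inverse images, and direct images by maps proper on the support. If $F_1\in\mathcal T(\C)$, then $\mathcal T(M)$ contains every growth constructible complex with compact support.
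\end{prop}

\begin{proof}
By a cylindrical decomposition, Remark \ref{devissage} and stability by $\otimes$, it suffices to obtain $\C_{\{f\preceq g\}}$ for continuous gauges $f,g$ on a bounded locally closed definable set $C\subset M$. Let $\Gamma\subset M\times\C$ be the graph of the map $C\to V$ given by $x_1=2g$, $x_2=2fg$. It is bounded, locally closed and definable. On $\wt\Gamma$, the condition $x_2\preceq x_1$ is equivalent to $f\preceq g$. By Lemma \ref{example}, and as for graphs in Proposition \ref{direct},
$$\C_{\{f\preceq g\}}\simeq Rp_{1*}(\C_\Gamma\otimes p_2^{-1}E).$$
Since $E\in\mathcal T(\C)$, this sheaf belongs to $\mathcal T(M)$.
\end{proof}

\begin{rem}
Boundedness conditions do not suffice to describe $E$. Let $\xi_N,\xi_\infty\in\wt V$ be given by the germs of the curves $x_2=x_1^N$ and $x_2=e^{x_1}$ as $x_1\to\infty$. Take finitely many definable sets $B$ and gauges $f$. By Theorem \ref{geom}(iii), there is a region $\{x_1>r,\ x_2>x_1^r\}$ which lies inside or outside each $B$, and on which each $f$ is $\sim x_1^ax_2^b$ for some $a,b$. So for large $N$, the points $\xi_N$ and $\xi_\infty$ lie in the same sets $\wt B$ and $\{f\preceq2\}$. Yet the stalk of $E$ is $\C$ at $\xi_N$ and $0$ at $\xi_\infty$.
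\end{rem}

\begin{rem}
Growth constructibility is strictly stronger than $\R$-sa-constructibility. Let $\xi$ be the point of the spectrum of $\R^2$ given by the germ of $(t,t^{\sqrt2})$ as $t\to0^+$, and let $F:=i_{\xi*}\C$. For $G$ $\R$-constructible, $\rho^{-1}\RH(G,F)\simeq\rho^{-1}i_{\xi*}(G_\xi^*)$ is supported at the origin, with finite dimensional stalk. So $F$ is $\R$-sa-constructible.

Suppose that $F$ were growth constructible. The closure of $\xi$ has at most three points, so $\xi$ would lie in a finite stratum of a cell. This cell has dimension $2$, since $\xi$ lies on no definable curve. The strata $S_\emptyset$, $S_{\{1\}}$ and $S_{\{2\}}$ are infinite. So $\xi$ would lie in $S_{\{1,2\}}$, where $x_1$ is unbounded and $x_2\not\preceq x_1$. This is impossible, since by Theorem \ref{geom}(iii) every gauge is $\sim$ to a real power of $t$ along the curve.
\end{rem}

\end{document}
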